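# Base change and Deligne products of tensor categories over imperfect fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Deligne product of two pre-Tannakian categories over an arbitrary field is pre-Tannakian, answering a question of Deligne from 1990. More generally, artinian braided tensor categories remain tensor categories under all field extensions and all Deligne products. Without a braiding both statements are false over every imperfect field. This answers questions of Coulembier–Etingof–Ostrik–Pauwels and Coulembier–Sherman.

## 1. Introduction

A *tensor category* over a field $k$ is an essentially small $k$-linear abelian rigid monoidal category with $k$-bilinear tensor product and $\operatorname{End}(\mathbf 1)=k$. It is *artinian* if all objects have finite length, and *pre-Tannakian* if it is artinian and symmetric. A *tensor functor* is a $k$-linear exact monoidal functor to a tensor category over $k$ or over an extension of $k$.

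Two basic constructions are the extension of scalars $\mathcal T_K$ along a field extension $K/k$ and the Deligne product $\mathcal T\boxtimes\mathcal T'$. For artinian categories both are abelian and monoidal. The problem is whether they are rigid.

**Previous results.**

- For perfect $k$ the answer is yes; see [D1, §5] and [CEOP]. Deligne's question in [D1] is whether the product of pre-Tannakian categories is pre-Tannakian over every field.
- Over arbitrary fields, Deligne treated Tannakian categories [D1, D2].
- Coulembier, Etingof, Ostrik and Pauwels [CEOP] treated super-Tannakian categories and categories with a tensor functor to a semisimple one. They showed that a positive answer for extension of scalars implies one for Deligne products, and asked whether both always hold.
- The case of finite tensor categories follows from the theorem of Coulembier, Stroiński and Zorman [CSZ] that simple algebras in them are exact; see [CS, Proposition 4.4].

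Coulembier and Sherman [CS, Introduction and Question 4.3] record both Deligne's question and the general problem as open in August 2026. We settle both.

**Theorem A.** *Let $\mathcal T$ be a tensor category over any field $k$. Assume that $\mathcal T$ is braided, or admits a tensor functor to a braided tensor category.*

1. *For every finite extension $K/k$, the category $\mathcal T_K$ is a tensor category over $K$.*
2. *If $\mathcal T$ is artinian, this holds for every extension $K/k$, and $\mathcal T\boxtimes\mathcal T'$ is a tensor category for every artinian tensor category $\mathcal T'$ over $k$.*

*In particular, extensions of scalars and Deligne products of pre-Tannakian categories are pre-Tannakian.*

**Theorem B.** *Let $K/k$ be a finite extension that is not separable. There is an artinian pivotal tensor category $\mathcal T$ over $k$, of moderate growth, such that neither $\mathcal T_K$ nor $\mathcal T\boxtimes\mathcal T^{\rm rev}$ is rigid.*

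Here $\mathcal T^{\rm rev}$ is $\mathcal T$ with the reversed tensor product. Moderate growth means that, for each $X$, the length of $X^{\otimes n}$ grows at most exponentially. In this example $K\otimes_k\mathbf 1$ is a simple algebra of finite length that has a non-flat module. So the theorem of [CSZ] does not extend from finite tensor categories to those of moderate growth.

We also characterize when the constructions succeed.

**Theorem C.** *Let $\mathcal T$ be a tensor category over $k$.*

1. *For $K/k$ finite, $\mathcal T_K$ is rigid if and only if $\mathcal T$ admits a tensor functor to some tensor category over a field containing $K$.*
2. *If $\mathcal T$ is artinian, the following are equivalent:*
   - *(a) $\mathcal T_K$ is rigid for all finite $K/k$;*
   - *(b) $\mathcal T_K$ is rigid for all $K/k$;*
   - *(c) $\mathcal T\boxtimes\mathcal T'$ is rigid for all artinian tensor categories $\mathcal T'$ over $k$;*
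   - *(d) $\mathcal T\boxtimes\mathcal T^{\rm rev}$ is rigid.*

**Method.** Our use of splitting resembles an argument of Comes and Ostrik [CO, Propositions 4.1 and 5.1], which rests on a lemma of Deligne. They prove that a complex is exact by showing that it splits after tensoring with a suitable nonzero object. As in [CEOP, §2.4], we use the variant in which one tensors with nonzero morphisms to or from $\mathbf 1$.

Our main step, Theorem 3.1, produces such a splitting for inseparable extensions in every tensor category. It uses one morphism on the left and one on the right. A braiding moves them to the same side, which proves Theorem A. Theorem B shows that this cannot be done in general. Its construction is inspired by Takeuchi's free Hopf algebras [T] and by Skryabin's examples of non-flatness [Sk], but uses no results from those papers.

## 2. Flatness and splitting

We write $X^*$ for the left dual, with $\mathrm{ev}:X^*\otimes X\to\mathbf 1$ and $\mathrm{coev}:\mathbf 1\to X\otimes X^*$. An object is *rigid* if it has left and right duals. Tensoring with a rigid object is exact.

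In a tensor category $\mathbf 1$ is simple, and tensor functors are faithful [CEOP, §§1.1, 2.1]. A right exact monoidal functor between tensor categories is exact, since it commutes with duality. We say that a morphism *lands in* a subobject of its target if it factors through that subobject.

Call an abelian monoidal category *admissible* if $\otimes$ is right exact in each variable and every object is a quotient of a rigid object. Call $M$ *flat* if $M\otimes-$ is exact. The first lemma is standard.

**Lemma 2.1.**

1. *In an abelian monoidal category with exact tensor product, let $f:X\to Y$ be a morphism of rigid objects. Then $\ker f^*$ is a left dual of $\operatorname{coker}f$, and $\operatorname{coker}f^*$ is a left dual of $\ker f$. The same holds for right duals.*
2. *An admissible category is rigid if and only if all its objects are flat. If all objects have finite length, it suffices that the simple objects be flat.*

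*Proof.* (1) The map $\mathrm{ev}_Y$ induces a pairing $\ker f^*\otimes\operatorname{coker}f\to\mathbf 1$. For all $W,W'$ it induces a bijection
$$\operatorname{Hom}(W,W'\otimes\ker f^*)\to\operatorname{Hom}(W\otimes\operatorname{coker}f,W'),$$
since both sides identify with the kernel of $\operatorname{Hom}(W\otimes Y,W')\to\operatorname{Hom}(W\otimes X,W')$. So the pairing is a duality. The other statements follow by reversing arrows or the tensor product.

(2) Let $0\to M'\to M\to M''\to0$ be exact with $M''$ flat. Given $Y$, choose an exact sequence $0\to Y_1\to R\to Y\to0$ with $R$ rigid. Tensor the first sequence with $Y_1\to R$. The snake lemma shows that $M'\otimes Y\to M\otimes Y$ is a monomorphism.

It follows that extensions of flat objects are flat. It also follows that $\otimes$ is exact in both variables if all objects are flat. Every object is the cokernel of a morphism of rigid objects, so (1) then gives rigidity. The converse is clear. ∎

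The next lemma is analogous to the Comes–Ostrik argument.

**Lemma 2.2.** *In an admissible category, let $U,V$ be rigid. Let $v:V\to\mathbf 1$ be an epimorphism, and let $u:\mathbf 1\to U$ be such that $u\otimes N$ is a monomorphism for all $N$. If*
$$(uv)\otimes M:V\otimes M\to U\otimes M$$
*factors through a rigid object, then $M$ is flat.*

*Proof.* Fix a monomorphism $i$ and consider the functor $\kappa(X)=\ker(X\otimes i)$. For rigid $R$ we have $\kappa(R)=0$ and $\kappa(R\otimes M)=R\otimes\kappa(M)$. So the composite
$$V\otimes\kappa(M)\twoheadrightarrow\kappa(M)\hookrightarrow U\otimes\kappa(M)$$
is zero. Hence $\kappa(M)=0$. ∎

Let $\mathcal T$ be a tensor category and $K/k$ a finite extension. A *$K$-object* is an object $L$ with a $k$-algebra map $K\to\operatorname{End}(L)$. The category $\mathcal T_K$ consists of the $K$-objects and $K$-linear morphisms, with tensor product $\otimes_K$. Its unit is $K\otimes_k\mathbf 1$. The subobjects of $K\otimes_k\mathbf 1$ in $\mathcal T$ correspond to the $k$-subspaces of $K$, so the unit is simple in $\mathcal T_K$. Its endomorphism ring is $K$.

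The functor $X\mapsto X_K=K\otimes_kX$ is exact and monoidal, and $X_K\otimes_KL=X\otimes L$. The action map $\mu:L_K\to L$ is an epimorphism, so $\mathcal T_K$ is admissible. For a tower $k\subset K_1\subset K$ we have $(\mathcal T_{K_1})_K=\mathcal T_K$. A braiding on $\mathcal T$ induces one on $\mathcal T_K$.

**Lemma 2.3.** *The category $\mathcal T_K$ is rigid if and only if the following holds. For each $K$-object $L$ there are an epimorphism $v:V\to\mathbf 1$ in $\mathcal T$ and a $K$-linear map $s:V\otimes L\to L_K$ with $\mu s=v\otimes L$. In particular, $\mathcal T_K$ is rigid if $K/k$ is separable.*

*Proof.* The condition is sufficient by Lemma 2.2, with $u=\mathrm{id}$, and Lemma 2.1.

Conversely, let $L^\vee$ be the left dual of $L$ in $\mathcal T_K$. In $\mathcal T$, pull back the epimorphism $L_K\otimes_KL^\vee\to L\otimes_KL^\vee$ along
$$\mathbf 1\to\mathbf 1_K\xrightarrow{\mathrm{coev}}L\otimes_KL^\vee .$$
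This gives an epimorphism $v:V\to\mathbf 1$ and a $K$-linear lift $V_K\to L_K\otimes_KL^\vee$ of $\mathrm{coev}\circ v_K$. The adjoint of the lift is $s$.

If $K/k$ is separable, the separability idempotent gives a $K$-linear section of $\mu$. ∎

## 3. A two-sided splitting theorem

In this section $\mathcal T$ is any tensor category over a field $k$ of characteristic $p>0$. Let $K=k(\alpha)$ with $\alpha\notin k$ and $\alpha^p=a\in k$. A $K$-object is then an object $L$ with an endomorphism $x$ satisfying $x^p=a$.

For a morphism $u:\mathbf 1\to U$, put
$$c_u=(L\otimes u\otimes L^*)\circ\mathrm{coev}_L:\mathbf 1\to L\otimes U\otimes L^*,$$
$$\varepsilon_U=x\otimes1\otimes1-1\otimes1\otimes x^*\in\operatorname{End}(L\otimes U\otimes L^*).$$
We will use the polynomial identity
$$(s-t)^{p-1}=\sum_{i=0}^{p-1}s^it^{p-1-i}.\tag{1}$$

**Theorem 3.1.** *For every $K$-object $L$ there is a monomorphism $u:\mathbf 1\to U$ in $\mathcal T$ such that $c_u$ lands in $\operatorname{im}\varepsilon_U^{p-1}$.*

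The proof is a relative version of the familiar fact that nilpotent endomorphisms in a tensor category have trace zero. It uses the following observation.

**Lemma 3.2.** *For $n\in\operatorname{End}(X)$, the morphism $(n\otimes1)\mathrm{coev}_X$ lands in $\operatorname{im}(n\otimes n^*)$.*

*Proof.* Factor $n$ as an epimorphism $q:X\to J$ followed by a monomorphism $i:J\to X$. Then
$$(n\otimes1)\mathrm{coev}_X=(i\otimes q^*)\mathrm{coev}_J,\qquad n\otimes n^*=(i\otimes q^*)(q\otimes i^*).$$
Since $q\otimes i^*$ is an epimorphism, the claim follows. ∎

*Proof of Theorem 3.1.* Put $E=L\otimes L^*$, $c=\mathrm{coev}_L$ and $\varepsilon=\varepsilon_{\mathbf 1}$. Note that $\varepsilon c=0$. The object $\bar E=\operatorname{coker}\varepsilon$ is a $K$-object through $x\otimes1$. The composite $\mathbf 1\xrightarrow{c}E\to\bar E$ extends to a $K$-linear map $j:\mathbf 1_K\to\bar E$. Since $\mathbf 1_K$ is a simple $K$-object, $j$ is either zero or a monomorphism.

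*Case 1: $j=0$.* Then $c$ lands in $\operatorname{im}\varepsilon$. By pullback, there are an epimorphism $v:V\to\mathbf 1$ and a map $y:V\to E$ with $\varepsilon y=cv$. In particular $\varepsilon^2y=0$.

The object $E$ is an algebra with unit $c$ and product $1\otimes\mathrm{ev}\otimes1$. The map $\varepsilon$ is a derivation of it, because $\mathrm{ev}(x^*\otimes1)=\mathrm{ev}(1\otimes x)$. Let $m:E^{\otimes(p-1)}\to E$ be the iterated product. The Leibniz rule gives
$$\varepsilon^{p-1}\,m\,y^{\otimes(p-1)}=(p-1)!\;m\,(\varepsilon y)^{\otimes(p-1)}=-c\,v^{\otimes(p-1)}.$$
As $v^{\otimes(p-1)}$ is an epimorphism, $c$ lands in $\operatorname{im}\varepsilon^{p-1}$. So we may take $u=\mathrm{id}_{\mathbf 1}$.

*Case 2: $j$ is a monomorphism.* Let $\lambda:K\to k$ be the coefficient of $\alpha^{p-1}$ in the basis $1,\alpha,\dots,\alpha^{p-1}$. Push out $j$ along $\lambda:\mathbf 1_K\to\mathbf 1$ in $\mathcal T$. This gives a monomorphism $u:\mathbf 1\to U$ and a map $f:E\to U$ with
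$$f\varepsilon=0,\qquad f(x^i\otimes1)c=\lambda(\alpha^i)\,u\quad(0\le i<p).\tag{2}$$

Put $X=L\otimes L$, so that
$$X\otimes X^*=L\otimes L\otimes L^*\otimes L^*=L\otimes E\otimes L^*,\qquad \mathrm{coev}_X=(L\otimes c\otimes L^*)c.$$
Let $x_1,x_2,x_3,x_4$ be the endomorphisms given by $x,x,x^*,x^*$ on the four factors. They commute, and $x_i^p=a$.

Apply Lemma 3.2 to $n=(x\otimes1-1\otimes x)^{p-1}$. It shows that $w=(x_1-x_2)^{p-1}\mathrm{coev}_X$ lands in the image of $(x_1-x_2)^{p-1}(x_4-x_3)^{p-1}$.

Work in the ring $k[x_1,\dots,x_4]/(x_i^p-a)$, where $(x_1-x_2)^p=0$. Modulo $x_2-x_3$ we have
$$(x_1-x_2)^{p-1}(x_4-x_3)^{p-1}\equiv(x_1-x_2)^{p-1}(x_4-x_2)^{p-1}=(x_1-x_2)^{p-1}(x_4-x_1)^{p-1}.$$
Hence $w$ lands in $\operatorname{im}(x_2-x_3)+\operatorname{im}(x_1-x_4)^{p-1}$.

The map $L\otimes f\otimes L^*$ kills $\operatorname{im}(x_2-x_3)$ and intertwines $x_1-x_4$ with $\varepsilon_U$. Therefore $(L\otimes f\otimes L^*)w$ lands in $\operatorname{im}\varepsilon_U^{p-1}$. By (1) and (2),
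$$(L\otimes f\otimes L^*)w=\sum_{i=0}^{p-1}\lambda(\alpha^i)\,(x^{p-1-i}\otimes1\otimes1)\,c_u=c_u.\qquad∎$$

We now express this as a splitting. We write $x$ also for the induced endomorphisms of $V\otimes L$ and $L\otimes U$.

**Lemma 3.3.** *Suppose $c_u$ lands in $\operatorname{im}\varepsilon_U^{p-1}$. Then there are an epimorphism $v:V\to\mathbf 1$ and a map $y:V\otimes L\to L\otimes U$ with*
$$(L\otimes u)(v\otimes L)=\sum_{i=0}^{p-1}x^i\,y\,x^{p-1-i}.\tag{3}$$
*This morphism factors $K$-linearly through $(L\otimes U)_K$.*

*Proof.* By pullback, there are an epimorphism $v:V\to\mathbf 1$ and a map $y':V\to L\otimes U\otimes L^*$ with $\varepsilon_U^{p-1}y'=c_uv$. Let $y$ be the adjoint of $y'$. Then (1) gives (3).

Define
$$s=\sum_{i=0}^{p-1}\alpha^i\otimes yx^{p-1-i}:V\otimes L\to K\otimes_k(L\otimes U).$$
Since $\alpha^p=a$ and $x^p=a$, we have $\alpha s=sx$. The composite $\mu s$ is the right side of (3). ∎

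## 4. Finite extensions

Every finite extension is a separable extension followed by a tower of extensions of the kind considered in §3. Separable steps are covered by Lemma 2.3.

### Proof of Theorem A(1) for braided categories

Since the braiding passes to extensions of scalars, we may assume that $K=k(\alpha)$ is as in §3. Let $L$ be a $K$-object, and take $u,v$ from Theorem 3.1 and Lemma 3.3.

By naturality, the braiding $L\otimes U\to U\otimes L$ is $K$-linear and carries $L\otimes u$ to $u\otimes L$. So
$$(uv)\otimes L:V\otimes L\to U\otimes L$$
factors through the rigid object $(L\otimes U)_K$ of $\mathcal T_K$. For every $K$-object $N$, the map $u_K\otimes_KN=u\otimes N$ is a monomorphism. By Lemma 2.2, $L$ is flat. By Lemma 2.1, $\mathcal T_K$ is rigid. ∎

### Proof of Theorem C(1)

If $\mathcal T_K$ is rigid, use the functor $X\mapsto X_K$. Conversely, let $F:\mathcal T\to\mathcal C$ be a tensor functor, with $\mathcal C$ defined over a field containing $K$.

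Suppose that $k\subset K_1\subset K$ and that $\mathcal T_{K_1}$ is rigid. Send a $K_1$-object $M$ to the largest quotient of $F(M)$ on which the action of $K_1$ through $M$ agrees with its action by scalars. This is a $K_1$-linear right exact monoidal functor $\mathcal T_{K_1}\to\mathcal C$, hence a tensor functor. By induction along a tower, we may therefore assume that $K=k(\alpha)$ is as in §3.

Let $L$ be a $K$-object, and take $u,v,y$ from Theorem 3.1 and Lemma 3.3. Put $\delta=F(x)-\alpha$, so that $\delta^p=0$. By (1), the right side of (3) is the $(p-1)$-fold commutator of $x$ with $y$. Scalars commute with $F(y)$, so the image of (3) under $F$ equals
$$\sum_i\delta^iF(y)\delta^{p-1-i}.$$
This map sends $F(V)\otimes\ker\delta$ into $\operatorname{im}\delta^{p-1}\otimes F(U)$. Thus, for $H=\ker\delta/\operatorname{im}\delta^{p-1}$, the composite
$$F(V)\otimes H\twoheadrightarrow H\hookrightarrow H\otimes F(U)$$
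vanishes. So $H=0$.

Now put $\delta'=F(x^*)-\alpha$ and $\varepsilon=\varepsilon_{\mathbf 1}$. Then $F(\varepsilon)=\delta\otimes1-1\otimes\delta'$ and $\varepsilon^p=0$. Filter $F(L)\otimes F(L^*)$ by the subobjects $F(L)\otimes\operatorname{im}(\delta')^i$ for $0\le i\le p$. On each graded piece $F(\varepsilon)$ acts as $\delta\otimes1$, whose kernel is the image of its $(p-1)$-st power.

Hence $\ker F(\varepsilon)=\operatorname{im}F(\varepsilon)^{p-1}$. Since $F$ is exact and faithful, $\ker\varepsilon=\operatorname{im}\varepsilon^{p-1}$. In particular $\mathrm{coev}_L$ lands in $\operatorname{im}\varepsilon^{p-1}$.

So Lemma 3.3 applies with $u=\mathrm{id}$, and $\mathcal T_K$ is rigid by Lemma 2.3. ∎

### Proof of Theorem A(1) in general

Let $\mathcal T\to\mathcal C$ be a tensor functor, with $\mathcal C$ braided over $k'\supset k$. Choose a compositum $K'$ of $K$ and $k'$. It is finite over $k'$, so $\mathcal C_{K'}$ is a tensor category by the braided case. Apply Theorem C(1) to $\mathcal T\to\mathcal C\to\mathcal C_{K'}$. ∎

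## 5. Deligne products and arbitrary extensions

We prove Theorem C(2). Together with Theorem A(1), it gives Theorem A(2).

We recall the standard models; see [D1, §5], [EGNO, §§1.9, 1.11] and [CEOP, §§5–6]. As a $k$-linear category, an artinian $\mathcal T$ is the category of finite-dimensional comodules over a coalgebra $C$. If $\mathcal T'$ corresponds to $C'$, then $\mathcal T\boxtimes\mathcal T'$ is the category of finite-dimensional spaces with commuting coactions of $C$ and $C'$. The object $X\boxtimes N$ is the tensor product of the underlying spaces.

Bifunctors that are right exact in each variable extend uniquely to right exact functors on $\mathcal T\boxtimes\mathcal T'$. In particular, it has a right exact monoidal structure with
$$(X\boxtimes N)\otimes(Y\boxtimes N')=(X\otimes Y)\boxtimes(N\otimes N').$$

For any extension $K/k$, the category $\mathcal T_K$ consists of the finite-dimensional $K$-spaces with a $K$-linear coaction of $C$. We treat it simultaneously by allowing $\mathcal T'=\mathrm{Vec}_K$ in the notation above.

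In both cases all objects have finite length and are quotients of the rigid objects $X\boxtimes N$. So these categories are admissible. The unit has endomorphism ring $k$ and $K$, respectively.

### (a) implies (b) and (c)

By Lemma 2.1 it suffices to show that each simple object $S$ of $\mathcal T\boxtimes\mathcal T'$ is flat.

Choose a simple $C$-subcomodule $L\subset S$. The sum of all subcomodules isomorphic to $L$ is preserved by the commuting structure, so it equals $S$. Put $D=\operatorname{End}(L)$ and $N=\operatorname{Hom}_C(L,S)$. Then $N$ is an object of $\mathcal T'$ with a right action of $D$. Evaluation identifies $S$ with the balanced product $L\boxtimes_DN$.

The algebra $D$ is a finite-dimensional division algebra, so it is separable over its centre $Z$. Hence $S$ is a direct summand of $M=L\boxtimes_ZN$.

By (a) and Lemma 2.3, there is an epimorphism $v:V\to\mathbf 1$ such that $v\otimes L$ factors $Z$-linearly through $L_Z$. Apply $-\boxtimes_ZN$. We find that
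$$(v\boxtimes\mathbf 1)\otimes M:(V\boxtimes\mathbf 1)\otimes M\to M$$
factors through the rigid object $L_Z\boxtimes_ZN=L\boxtimes N$. By Lemma 2.2, $M$ is flat. So its summand $S$ is flat.

### (d) implies (a)

The category $\mathcal T\boxtimes\mathcal T^{\rm rev}$ acts on $\mathcal T$, right exactly in each variable, by
$$(X\boxtimes Y)\triangleright W=X\otimes W\otimes Y.$$
Suppose it is rigid. Then
$$\operatorname{Hom}(W,B\triangleright\mathbf 1)=\operatorname{Hom}(B^*\triangleright W,\mathbf 1)$$
is left exact in $B$ for all $W$. Thus $B\mapsto B\triangleright\mathbf 1$ is exact.

For $K/k$ finite and $K$-objects $L,N$, we have $(L\boxtimes_KN)\triangleright\mathbf 1=L\otimes_KN$. The functor $L\boxtimes_K-$ is exact, because on underlying spaces it is a tensor product over a field. So $L\otimes_K-$ is exact, and Lemma 2.1 applies.

Finally, (b) implies (a) and (c) implies (d) trivially. ∎

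## 6. The counterexample

Fix a finite extension $K/k$ that is not separable. We construct $\mathcal T$ from $K$-bimodules that commute with one large bimodule $P$.

### 6.1. Marked bimodules

A *bimodule* means a $K$-$K$-bimodule, possibly infinite-dimensional, on which the two actions of $k$ agree. In this section we write the tensor product of bimodules over $K$ by juxtaposition. It is exact and commutes with direct sums. Finite-dimensional bimodules are rigid.

A *marked bimodule* is a $K$-object in this category. That is, it carries a third action of $K$, called the *marking*, by bimodule endomorphisms. If $M$ is marked and $Q$ is a bimodule, then $QM$ and $MQ$ are marked. In §§6.1–6.3, all maps, subobjects and splittings of marked bimodules respect the marking.

Let $I$ be the unit bimodule $K$, marked by multiplication. Put
$$K^e=K\otimes_kK,\qquad G=K\oplus K^e,\qquad \Omega=G^{\oplus\mathbb N},\qquad A=GIG.$$
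Then $A$ is a finite-dimensional marked bimodule having $I$ as a direct summand.

Since $K^eK^e\cong(K^e)^{\oplus[K:k]}$, we have $G\Omega\cong\Omega\cong\Omega G$. Consequently, as marked bimodules,
$$\Omega A\cong\Omega IG\cong A^{\oplus\mathbb N}\cong GI\Omega\cong A\Omega.\tag{4}$$
Also $(K^e)^*\cong\operatorname{Hom}_k(K,K)\cong K^e$. Hence $A^*\cong A$, where $A^*$ carries the transposed marking.

From now on the indices $r,s$ lie in $\mathbb Z/4$. Let
$$L_r=A_r\oplus B_r,$$
where $A_r$ and $B_r$ are copies of $A$. Fix identifications of marked bimodules
$$A_r^*=B_{r+1},\qquad B_r^*=A_{r+1},\qquad\text{so that}\quad L_r^*=L_{r+1}.$$

For bimodules $Q,Q'$, the *mate* of a map $\varphi:QL_r\to L_rQ'$ is
$$\varphi^\sharp:L_{r+1}Q\xrightarrow{\mathrm{coev}}L_{r+1}QL_rL_{r+1}\xrightarrow{\varphi}L_{r+1}L_rQ'L_{r+1}\xrightarrow{\mathrm{ev}}Q'L_{r+1}.$$
Taking mates is a bijection on maps of marked bimodules, natural in $Q$ and $Q'$. Our choice of duals gives two rules.

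- **(M1)** The component of $\varphi$ in $A_rQ'$ and the restriction of $\varphi^\sharp$ to $B_{r+1}Q$ determine each other.
- **(M2)** The restriction of $\varphi$ to $QB_r$ and the component of $\varphi^\sharp$ in $Q'A_{r+1}$ determine each other.

**Proposition 6.1.** *There are a bimodule $P$ containing $K^e$ and isomorphisms of marked bimodules $\sigma_r:PL_r\to L_rP$ such that $\sigma_r^\sharp=\sigma_{r+1}^{-1}$ for all $r$.*

We prove this in §§6.2–6.3 by extending partial isomorphisms one layer at a time.

### 6.2. The extension step

Call a subobject $S\subset QL_r$ *thin* if its projection to $QA_r$ is a split monomorphism. If $\rho:QA_r\to S$ is a retraction, then
$$QL_r=S\oplus\ker\rho\oplus QB_r.$$
So $S$ is a direct summand, and there is a projection of $QL_r$ onto $QB_r$ that kills $S$.

Similarly, call $S'\subset L_rQ$ *thin* if its projection to $A_rQ$ is a split monomorphism. Then $S'$ is a direct summand, and there is a projection onto $B_rQ$ that kills $S'$.

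**Lemma 6.2.** *Let $Q\cong\Omega$. Let $S\subset QL_r$ and $S'\subset L_{r+1}Q$ be thin, with at least one of them zero. Then there are $Q'\cong\Omega$ and $\varphi:QL_r\to L_rQ'$ such that*
$$\ker\varphi=S,\qquad\ker\varphi^\sharp=S',$$
*and the images of $\varphi$ and $\varphi^\sharp$ are thin.*

*Proof.* We construct two maps $\varphi_1,\varphi_2:QL_r\to L_r\Omega$ with the following properties.

- Both $\varphi_i$ kill $S$, and both $\varphi_i^\sharp$ kill $S'$.
- The component of $\varphi_1$ in $A_r\Omega$ induces a split monomorphism on $QL_r/S$.
- The component of $\varphi_2^\sharp$ in $\Omega A_{r+1}$ induces a split monomorphism on $L_{r+1}Q/S'$.

Then $Q'=\Omega\oplus\Omega$ and $\varphi=(\varphi_1,\varphi_2)$ are as required.

By (4), both quotients are direct summands of $A^{\oplus\mathbb N}$, and both $A_r\Omega$ and $\Omega A_{r+1}$ are isomorphic to $A^{\oplus\mathbb N}$. So we can choose $\beta,\chi:QL_r\to L_r\Omega$ such that

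- $\beta$ takes values in $A_r\Omega$, kills $S$, and induces a split monomorphism on $QL_r/S$;
- $\chi^\sharp$ takes values in $\Omega A_{r+1}$, kills $S'$, and induces a split monomorphism on $L_{r+1}Q/S'$.

If $S'=0$, let $\pi$ be a projection onto $QB_r$ that kills $S$. Take $\varphi_1=\beta$ and $\varphi_2=\chi\pi$. By (M2), the component of $\varphi_2^\sharp$ in $\Omega A_{r+1}$ is $\chi^\sharp$.

If $S=0$, let $\pi'$ be a projection onto $B_{r+1}Q$ that kills $S'$. Take $\varphi_2=\chi$, and define $\varphi_1$ by $\varphi_1^\sharp=\beta^\sharp\pi'$. By (M1), the component of $\varphi_1$ in $A_r\Omega$ is $\beta$. ∎

### 6.3. Proof of Proposition 6.1

We construct the following data by induction on $n\ge0$. We write $P_{<n}=\bigoplus_{m<n}P_m$ and $P_{\le n}=P_{<n}\oplus P_n$.

- A bimodule $P_n=\bigoplus_sP_{n,s}$ with each $P_{n,s}\cong\Omega$.
- Thin subobjects $S_{n,r}\subset P_{n,r-1}L_r$ and $S'_{n,r}\subset L_rP_{n,r}$.
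- Isomorphisms
$$\theta_{n,r}:X_{n,r}\to Y_{n,r},\qquad X_{n,r}=P_{<n}L_r\oplus S_{n,r},\quad Y_{n,r}=L_rP_{<n}\oplus S'_{n,r}.$$

We require that $\theta_{n+1,r}$ extend $\theta_{n,r}$, and that
$$\bigl(\theta_{n,r}|_{P_{<n}L_r}\bigr)^\sharp=\theta_{n,r+1}^{-1}|_{L_{r+1}P_{<n}}\tag{5}$$
as maps $L_{r+1}P_{<n}\to P_{\le n}L_{r+1}$.

For $n=0$, take $P_{0,s}=\Omega$ and $S_{0,r}=S'_{0,r}=0$. Now suppose the data are given for $n$.

**Step 1: the next layer.** For each pair $(r,s)$, apply Lemma 6.2 to $Q=P_{n,s}$. Take $S=S_{n,r}$ if $s=r-1$, and $S=0$ otherwise. Take $S'=S'_{n,r+1}$ if $s=r+1$, and $S'=0$ otherwise. Since $r-1\ne r+1$, at least one of the two is zero.

Let $P_{n+1,r}$ be the direct sum over $s$ of the resulting bimodules $Q'$. The direct sum of the resulting maps is a map
$$\varphi_r:P_nL_r\to L_rP_{n+1,r},\qquad\ker\varphi_r=S_{n,r},\quad\ker\varphi_r^\sharp=S'_{n,r+1}.$$
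Define $S'_{n+1,r}=\operatorname{im}\varphi_r$ and $S_{n+1,r+1}=\operatorname{im}\varphi_r^\sharp$. These are thin.

**Step 2: the values already prescribed.** Choose $\psi_r:P_nL_r\to L_rP_{\le n}$ such that
$$\psi_r=\theta_{n,r}\ \text{ on }S_{n,r},\qquad\psi_r^\sharp=\theta_{n,r+1}^{-1}\ \text{ on }S'_{n,r+1}.$$
Each condition can be met because thin subobjects are direct summands. The two conditions are independent, because they concern the different summands $P_{n,r-1}$ and $P_{n,r+1}$ of $P_n$.

Define $g_r:P_{\le n}L_r\to L_rP_{\le n+1}$ to be $\theta_{n,r}$ on $P_{<n}L_r$ and $\psi_r+\varphi_r$ on $P_nL_r$. Put
$$h_r=g_{r-1}^\sharp:L_rP_{\le n}\to P_{\le n+1}L_r.$$
By (5) and the choices above, $g_r$ extends $\theta_{n,r}$ and $h_r$ extends $\theta_{n,r}^{-1}$.

**Step 3: the new isomorphism.** Choose complements
$$P_nL_r=S_{n,r}\oplus N,\qquad L_rP_n=S'_{n,r}\oplus N'.$$
The component of $g_r|_N$ in layer $n+1$ is the isomorphism $\varphi_r:N\to S'_{n+1,r}$. The component of $h_r|_{N'}$ in layer $n+1$ is the isomorphism $\varphi_{r-1}^\sharp:N'\to S_{n+1,r}$. So $g_r|_N$ and $h_r|_{N'}$ are injective, and
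$$X_{n+1,r}=X_{n,r}\oplus N\oplus h_r(N'),\qquad Y_{n+1,r}=Y_{n,r}\oplus g_r(N)\oplus N'.$$

Define $\theta_{n+1,r}$ on the three summands by $\theta_{n,r}$, $g_r|_N$ and $(h_r|_{N'})^{-1}$. It is an isomorphism that extends $g_r$, and its inverse extends $h_r$. Since $h_{r+1}=g_r^\sharp$, condition (5) holds for $n+1$. This completes the induction.

Finally, put $P=\bigoplus_nP_n$ and $\sigma_r=\bigcup_n\theta_{n,r}$. The $X_{n,r}$ exhaust $PL_r$ and the $Y_{n,r}$ exhaust $L_rP$, so $\sigma_r$ is an isomorphism. Condition (5) gives $\sigma_r^\sharp=\sigma_{r+1}^{-1}$. ∎

### 6.4. Proof of Theorem B

**The category.** Let $\mathcal Z$ be the category of pairs $(X,\sigma_X)$, where $X$ is a finite-dimensional bimodule and $\sigma_X:PX\to XP$ is a bimodule isomorphism. Morphisms are bimodule maps compatible with these isomorphisms. The tensor product is defined by
$$\sigma_{XY}=(X\sigma_Y)(\sigma_XY).$$

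Since tensoring with $P$ is exact, $\mathcal Z$ is $k$-linear and abelian. The forgetful functor to bimodules is exact, faithful and monoidal. So the tensor product of $\mathcal Z$ is exact, and all objects have finite length.

An endomorphism of the unit is an element $z\in K$ whose left and right actions on $P$ agree. Since $P$ contains $K^e$, this forces $z\otimes1=1\otimes z$, that is, $z\in k$. Hence $\operatorname{End}(\mathbf 1)=k$.

Let $\mathcal T_0\subset\mathcal Z$ be the full subcategory of objects that have all iterated left and right duals. It is closed under direct sums, tensor products and duals. By Lemma 2.1(1), kernels and cokernels of morphisms in $\mathcal T_0$ have both duals, and these duals are again such kernels and cokernels. So these kernels and cokernels lie in $\mathcal T_0$. Thus $\mathcal T_0$ is an artinian tensor category over $k$.

By the snake identities, the relation $\sigma_r^\sharp=\sigma_{r+1}^{-1}$ gives
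$$(\mathrm{ev}\,P)(L_{r+1}\sigma_r)=(P\,\mathrm{ev})(\sigma_{r+1}^{-1}L_r),$$
$$(\sigma_rL_{r+1})(P\,\mathrm{coev})=(L_r\sigma_{r+1}^{-1})(\mathrm{coev}\,P).$$
These equations say that $\mathrm{ev}$ and $\mathrm{coev}$ are morphisms in $\mathcal Z$. So $(L_{r+1},\sigma_{r+1})$ is a left dual of $(L_r,\sigma_r)$ for each $r\in\mathbb Z/4$, and all four objects lie in $\mathcal T_0$. They are $K$-objects, because each $\sigma_r$ respects the marking.

Let $\mathcal T$ be the pivotal cover of $\mathcal T_0$ (see [Sh]). Its objects are pairs $(X,\gamma)$ with $\gamma:X\to X^{**}$ an isomorphism, and its morphisms are those commuting with $\gamma$. Kernels, cokernels and tensor products are inherited from $\mathcal T_0$, and the dual of $(X,\gamma)$ is $(X^*,(\gamma^*)^{-1})$. So $\mathcal T$ is an artinian pivotal tensor category over $k$.

Let $\omega$ be the forgetful functor from $\mathcal T$ to bimodules. It is exact, faithful and monoidal. Therefore $X^{\otimes n}$ has length at most $(\dim_K\omega X)^n$, and $\mathcal T$ has moderate growth.

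The object $L_0\oplus L_2$ is $K$-linearly isomorphic to its double dual $L_2\oplus L_0$. It therefore lifts to a $K$-object $L$ of $\mathcal T$. The marked bimodule $\omega(L)$ has $I$ as a direct summand.

**Failure of rigidity.** Suppose that $\mathcal T_K$ is rigid. Lemma 2.3 gives an epimorphism $v:V\to\mathbf 1$ and a $K$-linear map $s:V\otimes L\to L_K$ with $\mu s=v\otimes L$. Apply $\omega$, and compose with the inclusion of and projection onto the summand $I$. We obtain a map of marked bimodules
$$s':\omega(V)I\to K\otimes_kI=K\otimes_kK$$
whose composite with multiplication $K\otimes_kK\to K$ is the surjection $\omega(v)$.

On the source of $s'$, the marking equals the right action of $K$. On the target, the marking acts on the first factor and the right action acts on the second. Choose $e\in\operatorname{im}s'$ that maps to $1$ under multiplication. Then
$$(z\otimes1)e=(1\otimes z)e\qquad\text{for all }z\in K.$$
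So $e$ is a separability idempotent for $K/k$, which is a contradiction.

Hence $\mathcal T_K$ is not rigid. By Theorem C(2), neither is $\mathcal T\boxtimes\mathcal T^{\rm rev}$. By Lemma 2.1(2), the simple algebra $K\otimes_k\mathbf 1$ has a non-flat module, as claimed in the introduction. ∎
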